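\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\bTheta}{\bm{\Theta}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\br}{\bm{r}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Kmat}{\bm{\mathsf{K}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
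\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\pto}{\overset{P}{\rightarrow}}
\newcommand{\dto}{\overset{D}{\rightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of the eigenvalue dichotomy]{A short proof of the dichotomy for the largest eigenvalue of kernel matrices and graphon-based random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Huang proved that the largest eigenvalue of a matrix sampled from a Lipschitz kernel is asymptotically normal, unless the top eigenfunction is constant. In that case it fluctuates on a smaller scale, and the limit is a weighted sum of chi-squared variables. For a graphon-based random graph the second limit acquires an independent Gaussian summand. We give a short, self-contained proof of these results. We write down an approximate eigenvector by sampling the resolvent kernel of the integral operator, and we bound its residual by second moments. This gives one expansion of the eigenvalue, with error $O_p(n^{-1/2})$, from which both regimes in both models are read off. No random matrix is inverted. The proof applies to every bounded measurable kernel and every simple non-zero eigenvalue, so it also recovers the extension of these limit laws due to Aalipur.
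\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

The extreme eigenvalues of the adjacency matrix are standard summaries of a network, and for a random network one would like to know their distribution. For dense Erd\H{o}s--R\'enyi graphs, F\"uredi and Koml\'os \cite{FK} showed that the largest eigenvalue has Gaussian fluctuations of order one. Gaussian limits are also known when the edge probabilities form a deterministic matrix of bounded rank \cite{CCH}. In the $W$-random graph \cite{LS} the edge probabilities are themselves random. Each vertex $i$ receives an independent uniform label $U_i\in[0,1]$, and the edge $ij$ is present with probability $W(U_i,U_j)$. These probabilities form a random kernel matrix, in general of full rank.

Koltchinskii and Gin\'e \cite{KG} proved that the normalized spectrum of a kernel matrix converges to that of the integral operator. Under conditions on the eigenvalues and eigenfunctions they also obtained a central limit theorem. Its variance vanishes when the eigenfunction is constant, as happens for the largest eigenvalue of a degree-regular graphon. Chatterjee and Huang \cite[Theorems 2.1 and 2.2]{CH} treated all Lipschitz kernels with a simple largest eigenvalue. They proved the normal limit on the scale $\sqrt n$, and in the degenerate case they found a chi-squared limit on the scale $1$, for both the kernel matrix and the adjacency matrix. Subgraph counts show a similar dichotomy \cite{HPS,BCJ}. Aalipur \cite{Aal} has since removed the Lipschitz assumption and allowed any simple non-zero eigenvalue.

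In the degenerate case, both existing proofs start from an implicit equation that contains the resolvent of a random $n\times n$ matrix, evaluated at the unknown eigenvalue. In \cite{CH} this resolvent is compared with a finite rank version, which is expanded by the Woodbury formula. In \cite{Aal} the equation is a Schur complement identity. It is handled by separating the spectrum of a compression from the eigenvalue and then truncating the Rayleigh and resolvent terms jointly, while the non-degenerate case has its own argument. Both papers then need a second perturbation analysis to pass from the kernel matrix to the adjacency matrix.

The purpose of this article is to give a simpler proof. We solve the resolvent equation \emph{before} sampling, where it is deterministic and its solution is an explicit kernel $\sfG$. Sampling $\sfG$ and adding the edge noise gives a matrix $\bQ$. If $\lambda$ is the eigenvalue of the operator and $\bu$ is its sampled eigenfunction, then
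\[
\bw=\bu+\frac{\bQ\bu}{(n-2)\lambda}
\]
is an approximate eigenvector with a residual of order one. The spectral gap has order $n$, so pairing the residual with the true eigenvector determines the eigenvalue up to $O_p(n^{-1/2})$. This computation, in Section \ref{s:expansion}, replaces all the perturbation arguments just described. It is the same with or without degeneracy, and with or without edge noise. Beyond linear algebra, the whole proof uses only second and fourth moments, the law of large numbers and the central limit theorem.

The limit laws are those of \cite{CH,Aal}. What is new here, to our knowledge, is the vector $\bw$ and the resulting expansion, Proposition \ref{p:expansion}. Locating an eigenvalue through the residual of a trial vector is classical \cite{Kato}. It is applied to random graphs in \cite{CTP}, and to the non-degenerate case, with the uncorrected vector $\bu$, in \cite{Aal}. Our correction is modelled on first-order perturbation theory for eigenvectors. For a constant graphon, $\bw$ is essentially the vector of row sums used in \cite{FK}. The other ingredients (Lemmas \ref{l:moment} and \ref{l:lln} and Proposition \ref{p:limit}) are standard. We credit them where they appear and include their proofs.

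Section \ref{s:main} states the results, and Section \ref{s:outline} deduces them from two propositions. Section \ref{s:prelim} contains two lemmas, which are used in Section \ref{s:proofs} to prove the propositions.

\subsection{Notations}
\begin{itemize}
\item Limits are taken as $n\to\infty$, with $\pto$ for convergence in probability and $\dto$ for convergence in distribution. We write $X_n=O_p(a_n)$ if $X_n/a_n$ is tight. Implicit constants may depend on the kernel, but not on $n$.
\item The eigenvalues of a symmetric matrix $\bM$ are $\lambda_1(\bM)\ge\lambda_2(\bM)\ge\cdots$. Its operator norm is $\|\bM\|$ and its Frobenius norm is $\|\bM\|_F$. Vectors carry the Euclidean norm and inner product.
\item For symmetric $f\in L^2([0,1]^2)$, let $T_fg(x)=\int f(x,y)g(y)\rd y$. The positive eigenvalues of $T_f$, with multiplicity and padded with zeros, are $\lambda_1(f)\ge\lambda_2(f)\ge\cdots\ge0$. We write $g\otimes g$ for the function $g(x)g(y)$.
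\item The variables $U,U_1,U_2,\ldots$ are independent and uniform on $[0,1]$, and $Z_0,Z_1,\ldots$ are independent standard normal variables. A normal law of variance zero is a point mass.
\end{itemize}

\section{Main Results}\label{s:main}

\begin{definition}[Kernel]
A kernel is a bounded symmetric Borel function $\sfK:[0,1]^2\to\R$. Its kernel matrix $\Kmat_n$ is the $n\times n$ matrix with zero diagonal and entries $\sfK(U_i,U_j)$ for $i\neq j$.
\end{definition}

We fix an index $t\ge1$ throughout. The largest eigenvalue is the case $t=1$, and other values of $t$ require no extra work.

\begin{assumption}\label{a:gap}
The number $\lambda:=\lambda_t(\sfK)$ is positive and is a simple eigenvalue of $T_\sfK$.
\end{assumption}

For $t=1$ this says that $\lambda_1(\sfK)>\lambda_2(\sfK)$, which is the spectral assumption of \cite{CH}. Let $\phi$ be a normalized eigenfunction for $\lambda$. Let $\theta_1,\theta_2,\ldots$ be the other non-zero eigenvalues of $T_\sfK$, of either sign and with multiplicity, and let $\psi_1,\psi_2,\ldots$ be orthonormal eigenfunctions for them. This list may be finite or empty. Since $T_\sfK$ maps $L^2$ to bounded functions, we may take $\phi$ and each $\psi_k$ to be bounded. We have $\sum_k\theta_k^2<\infty$, and hence $\inf_k|\lambda-\theta_k|>0$. Therefore the numbers
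\[
\gamma_k:=\frac{\lambda\theta_k}{\lambda-\theta_k}
\]
are square summable, and we can define
\begin{equation}\label{e:zeta}
\zeta_\infty:=\sum_{k\ge1}\gamma_k(Z_k^2-1)+\sum_{k\ge1}\frac{\theta_k^2}{\lambda-\theta_k}.
\end{equation}
The first series converges in $L^2$ and the second converges absolutely.

\begin{theorem}[\cite{CH,Aal}]\label{t:kernel}
Let $\sfK$ be a kernel satisfying Assumption \ref{a:gap}.
\begin{enumerate}
\item We have
\[
\sqrt n\left(\frac{\lambda_t(\Kmat_n)}{n}-\lambda\right)\dto\cN\big(0,\lambda^2\Var(\phi^2(U))\big).
\]
\item If $\phi^2=1$ almost everywhere, in particular if $\phi$ is constant, then
\[
\lambda_t(\Kmat_n)-(n-1)\lambda\dto\zeta_\infty .
\]
\end{enumerate}
\end{theorem}

Part (2) applies exactly when the variance in part (1) is zero. If $\sfK$ is continuous then so is $\phi$, and this happens exactly when $\phi$ is constant. The same proof handles the matrix with its diagonal retained.

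\begin{corollary}\label{c:diag}
Under Assumption \ref{a:gap}, part (1) of Theorem \ref{t:kernel} also holds for $\widetilde{\Kmat}_n=(\sfK(U_i,U_j))_{i,j=1}^n$. If moreover $\phi^2=1$ almost everywhere, $\sfK$ is continuous and $\sum_k|\theta_k|<\infty$, then
\[
\lambda_t(\widetilde{\Kmat}_n)-n\lambda\dto\sum_{k\ge1}\gamma_kZ_k^2 .
\]
\end{corollary}

\begin{remark}
This is the counterpart of \cite[Corollary 2.1]{CH}. In the arXiv version that we used, the centering there is printed as $(n-1)\lambda$. A constant kernel, for which $\lambda_1(\widetilde{\Kmat}_n)=n\lambda$, shows that it should be $n\lambda$.
\end{remark}

The second theorem is about random graphs.

\begin{definition}[Graphon]
A graphon is a kernel $W$ with values in $[0,1]$. Its degree function is $d_W(x)=\int W(x,y)\rd y$. The adjacency matrix $\bA_n$ is symmetric with zero diagonal. Given $U_1,\ldots,U_n$, its entries above the diagonal are independent Bernoulli variables with means $W(U_i,U_j)$.
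\end{definition}

\begin{theorem}[\cite{CH,Aal}]\label{t:graph}
Let $W$ be a graphon satisfying Assumption \ref{a:gap}, and define $\lambda$, $\phi$ and $\zeta_\infty$ as above with $\sfK=W$.
\begin{enumerate}
\item We have
\[
\sqrt n\left(\frac{\lambda_t(\bA_n)}{n}-\lambda\right)\dto\cN\big(0,\lambda^2\Var(\phi^2(U))\big).
\]
\item If $\phi^2=1$ almost everywhere, then
\[
\lambda_t(\bA_n)-(n-1)\lambda\dto\zeta_\infty+\cN(\alpha,\sigma^2),
\]
where the two summands are independent and
\[
\alpha=\frac1\lambda\iint W(1-W),\qquad \sigma^2=2\iint W(1-W).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $t=1$, part (2) applies exactly when $d_W$ is almost everywhere constant, which is the formulation in \cite{CH}. Indeed, $|\phi|$ also maximizes the Rayleigh quotient because $W\ge0$, so by simplicity we may take $\phi\ge0$. Then $\phi^2=1$ gives $\phi=1$ and $d_W=\lambda$. Conversely, if $d_W$ equals a constant $d$, then
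\[
\ip{g}{T_Wg}\le\iint W(x,y)\frac{g(x)^2+g(y)^2}{2}\rd x\rd y=d\int g^2
\]
for all $g\in L^2$, with equality for $g=1$. So $\lambda=d$ and $\phi$ is constant. The formulas for $\alpha$ and $\sigma^2$ in \cite{CH} contain factors $\phi^2$, which equal $1$ in this case.
\end{remark}

\section{Proof Outlines}\label{s:outline}

\subsection{One expansion for all cases}\label{s:setup}
Let $V_{ij}=V_{ji}$, for $i<j$, be uniform variables on $[0,1]$, independent of each other and of the $U_i$. Let $F:[0,1]^3\to\R$ and $\kappa:[0,1]\to\R$ be bounded Borel functions, with $F$ symmetric in its first two arguments. For $n\geq3$ we study the symmetric $n\times n$ matrix $\bM$ with entries
\[
M_{ij}=F(U_i,U_j,V_{ij})\quad(i\ne j),\qquad M_{ii}=\kappa(U_i).
\]
Its mean and variance kernels are
\[
\sfK(x,y)=\int F(x,y,v)\rd v,\qquad \sfS(x,y)=\int\big(F(x,y,v)-\sfK(x,y)\big)^2\rd v,
\]
and we suppose that $\sfK$ satisfies Assumption \ref{a:gap}. The three matrices of Section \ref{s:main} are special cases:
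\begin{itemize}
\item For $\Kmat_n$, take $F(x,y,v)=\sfK(x,y)$ and $\kappa=0$. Then $\sfS=0$.
\item For $\widetilde{\Kmat}_n$, take the same $F$ and $\kappa(x)=\sfK(x,x)$.
\item For $\bA_n$, take $F(x,y,v)=\mathbf 1\{v\le W(x,y)\}$ and $\kappa=0$. Then $\sfK=W$ and $\sfS=W(1-W)$.
\end{itemize}

Define the symmetric functions
\[
\sfH:=\sfK-\lambda\,\phi\otimes\phi=\sum_{k\ge1}\theta_k\,\psi_k\otimes\psi_k,
\qquad
\sfG:=\sum_{k\ge1}\gamma_k\,\psi_k\otimes\psi_k,
\]
where the series converge in $L^2([0,1]^2)$. The function $\sfH$ is bounded, and $\sfG$ is its Fredholm resolvent kernel at $1/\lambda$. Since $\psi_k\perp\phi$ and $\theta_k\gamma_k=\lambda(\gamma_k-\theta_k)$, we have almost everywhere
\begin{equation}\label{e:resolvent}
T_\sfH\phi=T_\sfG\phi=0,\qquad \int\sfH(x,y)\sfG(y,z)\rd y=\lambda\big(\sfG(x,z)-\sfH(x,z)\big).
\end{equation}
Write $\phi_i=\phi(U_i)$ and $\bu=n^{-1/2}(\phi_1,\ldots,\phi_n)^\top$. Let $\bB,\bR,\bQ$ be the symmetric matrices with zero diagonal and off-diagonal entries
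\[
B_{ij}=M_{ij}-\sfK(U_i,U_j),\qquad R_{ij}=\sfH(U_i,U_j)+B_{ij},\qquad Q_{ij}=\sfG(U_i,U_j)+B_{ij}.
\]
Thus $\bB$ is the edge noise. The entries of $\bB$ and $\bR$ are bounded, and those of $\bQ$ are square integrable.

The main step is the following expansion, which is proved in Section \ref{s:expansion}.

\begin{prop}\label{p:expansion}
We have $\ip{\bu}{\bQ\bu}=O_p(1)$ and
\begin{equation}\label{e:expansion}
\lambda_t(\bM)=\lambda\sum_{i=1}^n\phi_i^2+\ip{\bu}{\bQ\bu}+c+O_p(n^{-1/2}),
\end{equation}
where
\[
c:=\int\phi^2(\kappa-\lambda\phi^2)+\frac1\lambda\E\big[\phi_1^2R_{12}Q_{12}\big].
\]
\end{prop}

The quadratic form in \eqref{e:expansion} is a degenerate $U$-statistic plus a sum of conditionally independent variables. Its limit is classical; see \cite[Section 5.5.2]{Ser} and \cite{JN}. A proof is given in Section \ref{s:limit}.

\begin{prop}\label{p:limit}
If $\phi^2=1$ almost everywhere, then with $\sigma^2=2\iint\sfS$,
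\[
\ip{\bu}{\bQ\bu}\dto\sum_{k\ge1}\gamma_k(Z_k^2-1)+\sigma Z_0 .
\]
\end{prop}

\subsection{Proof of Theorems \ref{t:kernel} and \ref{t:graph}}\label{s:theorems}
Proposition \ref{p:expansion} gives
\[
\lambda_t(\bM)-n\lambda=\lambda\sum_{i=1}^n(\phi_i^2-1)+O_p(1),
\]
so part (1) of both theorems follows from the central limit theorem.

Now suppose that $\phi^2=1$. Then $\sum_i\phi_i^2=n$. Also $\E[R_{12}Q_{12}]=\iint(\sfH\sfG+\sfS)=\sum_k\theta_k\gamma_k+\iint\sfS$, so that
\[
c=\int\kappa-\lambda+\sum_{k\ge1}\frac{\theta_k^2}{\lambda-\theta_k}+\frac1\lambda\iint\sfS .
\]
The two propositions therefore yield
\begin{equation}\label{e:degenerate}
\lambda_t(\bM)-(n-1)\lambda\dto\zeta_\infty+\int\kappa+\frac1\lambda\iint\sfS+\sigma Z_0 .
\end{equation}
With $\kappa=0$, this is Theorem \ref{t:kernel}(2) when $\sfS=0$, and Theorem \ref{t:graph}(2) when $\sfS=W(1-W)$.\qed

\begin{remark}
The matrix $-\bM$ is of the same form as $\bM$. Applying the above to it gives the same limit laws for simple negative eigenvalues, counted from the bottom of the spectrum.
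\end{remark}

\subsection{Proof of Corollary \ref{c:diag}}
The normal limit was proved in Section \ref{s:theorems} for every $\kappa$. For the second claim we need the trace formula $\int\sfK(x,x)\rd x=\lambda+\sum_k\theta_k$. To check it, divide $[0,1]$ into $N$ equal intervals $I$, and let $\Pi_N$ be the orthogonal projection onto the functions constant on each of them. The spectral expansion of $\sfK$ gives
\[
N\sum_I\iint_{I\times I}\sfK=\lambda\|\Pi_N\phi\|_{L^2}^2+\sum_{k\ge1}\theta_k\|\Pi_N\psi_k\|_{L^2}^2 .
\]
Let $N\to\infty$, using continuity on the left and dominated convergence on the right. The formula follows. By \eqref{e:degenerate}, $\lambda_t(\widetilde{\Kmat}_n)-n\lambda\dto\zeta_\infty+\sum_k\theta_k$. This limit equals $\sum_k\gamma_kZ_k^2$, because $\theta_k^2/(\lambda-\theta_k)=\gamma_k-\theta_k$.\qed

\section{Preliminary Results on Kernel Matrices}\label{s:prelim}

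The first lemma is the variance computation for $U$-statistics of Hoeffding \cite{Hoe}, with edge variables as in \cite{JN}. For a vertex $a$, let $\E_a$ denote integration over $U_a$ and all $V_{ab}$ with $b\ne a$, the other variables being held fixed. By an \emph{array} we mean a family of square integrable variables $X_I$, indexed by the tuples $I$ of distinct vertices of some fixed length, where $X_I$ is one fixed function of the variables $U_a,V_{ab}$ with $a,b\in I$.

\begin{lemma}\label{l:moment}
Let $(X_I)$ be an array.
\begin{enumerate}
\item[(a)] Sum $X_I$ over $\ell$ of its indices, holding the others (if any) fixed. If $\E_aX_I=0$ for each summation index $a$ of $I$, then $\E(\sum X_I)^2\le \ell!\,n^\ell\,\E X_I^2$.
\item[(b)] If the array is indexed by pairs, then $n^{-2}\sum_{i\ne j}X_{ij}=\E X_{12}+O_p(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that two tuples $I,J$ in the sum have different vertex sets. Then some summation index $a$ of $I$ does not occur in $J$, and $\E[X_IX_J]=\E[X_J\,\E_aX_I]=0$. At most $\ell!\,n^\ell$ pairs $(I,J)$ remain, and each contributes at most $\E X_I^2$.

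(b) Terms with disjoint pairs of indices are independent, so the sum has variance $O(n^3)$.
\end{proof}

The second lemma is a weak form of the law of large numbers of \cite{KG}, proved by their truncation argument. We need it only to know that the spectral gap has order $n$.

\begin{lemma}\label{l:lln}
For every fixed $j\ge1$, we have $\lambda_j(\bM)/n\pto\lambda_j(\sfK)$.
\end{lemma}

\begin{proof}
In this proof put $(\theta_0,\psi_0)=(\lambda,\phi)$ and $\sfK_m=\sum_{k=0}^m\theta_k\psi_k\otimes\psi_k$. Take $m$ large enough that $\lambda_j(\sfK_m)=\lambda_j(\sfK)$; if the list of eigenvalues is finite, take all of it. Let $\bTheta=\diag(\theta_0,\ldots,\theta_m)$, and let $\bP$ be the $n\times(m+1)$ matrix with entries $n^{-1/2}\psi_k(U_i)$. Define $\bE$ by
\[
\bM=n\bP\bTheta\bP^\top+\bB+\bE .
\]
By the law of large numbers, $\bGamma:=\bP^\top\bP\pto\bI_{m+1}$. The matrix $\bP\bTheta\bP^\top$ has rank at most $m+1$, and it has the same non-zero eigenvalues as $\bGamma^{1/2}\bTheta\bGamma^{1/2}\pto\bTheta$. Hence $\lambda_j(\bP\bTheta\bP^\top)\pto\lambda_j(\sfK)$.

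Given the $U_i$, the entries of $\bB$ above the diagonal are independent, centered and bounded. So closed walks on four distinct vertices contribute nothing to $\E\tr\bB^4$, and $\E\|\bB\|^4\le\E\tr\bB^4=O(n^3)$. Thus $\|\bB\|/n\pto0$.

The off-diagonal entries of $\bE$ are samples of $\sfK-\sfK_m$, and its diagonal is bounded for fixed $m$. So $\E\|\bE\|_F^2\le n^2\sum_{k>m}\theta_k^2+O_m(n)$. The inequalities of Weyl and Markov now give, for every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\P\left(\left|\frac{\lambda_j(\bM)}{n}-\lambda_j(\sfK)\right|>2\varepsilon\right)\le\varepsilon^{-2}\sum_{k>m}\theta_k^2 .
\]
The right side can be made arbitrarily small by increasing $m$.
\end{proof}

\section{Proof of results from Section \ref{s:outline}}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:expansion}}\label{s:expansion}
For distinct $i,j,k$, we have almost surely
\begin{equation}\label{e:mean}
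\E_j[R_{ij}\phi_j]=\E_j[Q_{ij}\phi_j]=0,\qquad \E_j[R_{ij}Q_{jk}]=\lambda(Q_{ik}-R_{ik}).
\end{equation}
To see this, first integrate over the independent variables $V_{ij}$ and $V_{jk}$, which removes $B_{ij}$ and $B_{jk}$. Then integrate over $U_j$ using \eqref{e:resolvent}, and note that $Q_{ik}-R_{ik}=(\sfG-\sfH)(U_i,U_k)$.

\medskip
\noindent\emph{Step 1: The trial vector.}
Put
\[
s=(n-2)\lambda,\qquad \bq=\frac{\bQ\bu}{s},\qquad \bw=\bu+\bq,\qquad \rho=n\lambda\ip{\bu}{\bw}.
\]
By \eqref{e:mean}, Lemma \ref{l:moment}(a) applies to $\sum_{j:j\neq i}Q_{ij}\phi_j$ with $\ell=1$, and to $\sum_{i\ne j}\phi_iQ_{ij}\phi_j$ with $\ell=2$. It gives $\E\|\bQ\bu\|^2=O(n)$ and $\E\ip{\bu}{\bQ\bu}^2=O(1)$. Hence $\ip{\bu}{\bQ\bu}=O_p(1)$ and
\begin{equation}\label{e:q}
\|\bq\|=O_p(n^{-1/2}),\qquad \ip{\bu}{\bq}=O_p(n^{-1}).
\end{equation}
Since also $\|\bu\|^2=1+O_p(n^{-1/2})$, we obtain
\begin{equation}\label{e:rho}
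\rho=\lambda\sum_{i=1}^n\phi_i^2+\ip{\bu}{\bQ\bu}+O_p(n^{-1}),\qquad \rho-s=O_p(\sqrt n).
\end{equation}
It remains to prove that $\lambda_t(\bM)-\rho=c+O_p(n^{-1/2})$.

By the definition of $\bR$,
\[
\bM=n\lambda\,\bu\bu^\top+\bR+\bDelta,\qquad\text{where }\bDelta=\diag\big(\kappa(U_i)-\lambda\phi_i^2\big),\quad\|\bDelta\|=O(1).
\]
Set $\bz=\bR\bw-\bQ\bu$. Then $\bM\bw=\rho\bu+s\bq+\bz+\bDelta\bw$, so the residual of $\bw$ is exactly
\begin{equation}\label{e:residual}
\br:=\bM\bw-\rho\bw=\bz+\bDelta\bw+(s-\rho)\bq .
\end{equation}

\medskip
\noindent\emph{Step 2: The residual has order one.}
For distinct $i,j,k$, define
\[
Y_{ijk}=\big(R_{ij}Q_{jk}-\lambda(Q_{ik}-R_{ik})\big)\phi_k .
\]
These variables are square integrable, and \eqref{e:mean} shows that
\begin{equation}\label{e:Y}
\E_jY_{ijk}=0,\qquad\E_kY_{ijk}=0,\qquad\E_i[\phi_iY_{ijk}]=0.
\end{equation}
We have $s\bz=\bR\bQ\bu-s(\bQ-\bR)\bu$. In the $i$th coordinate, separate the terms of $\sum_{j,k}R_{ij}Q_{jk}\phi_k$ with $k=i$. For each $k\ne i$ there are $n-2$ choices of $j\notin\{i,k\}$, and $s=(n-2)\lambda$. Therefore
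\begin{equation}\label{e:z}
s\sqrt n\,z_i=\phi_i\sum_{j:\,j\ne i}R_{ij}Q_{ij}+\sum_{\substack{j,k:\\ i,j,k\text{ distinct}}}Y_{ijk}.
\end{equation}
Both terms on the right have second moment $O(n^2)$: the first by the Cauchy--Schwarz inequality, and the second by \eqref{e:Y} and Lemma \ref{l:moment}(a) with $\ell=2$. Thus $\E\|\bz\|^2=O(1)$.

Next, multiply \eqref{e:z} by $\phi_i/(sn)$ and sum over $i$. This gives
\[
\ip{\bu}{\bz}=\frac1{sn}\sum_{i\ne j}\phi_i^2R_{ij}Q_{ij}+\frac1{sn}\sum_{i,j,k\text{ distinct}}\phi_iY_{ijk}
=\frac1\lambda\E\big[\phi_1^2R_{12}Q_{12}\big]+O_p(n^{-1/2}).
\]
Here we used Lemma \ref{l:moment}(b) for the first sum. The second sum is $O_p(n^{3/2})$ by \eqref{e:Y} and Lemma \ref{l:moment}(a) with $\ell=3$.

Finally, $\ip{\bu}{\bDelta\bu}$ is an average of $n$ bounded i.i.d.\ variables with mean $\int\phi^2(\kappa-\lambda\phi^2)$. Inserting these estimates, \eqref{e:q} and \eqref{e:rho} into \eqref{e:residual}, we conclude that
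\begin{equation}\label{e:r}
\|\br\|=O_p(1),\qquad \ip{\bu}{\br}=c+O_p(n^{-1/2}).
\end{equation}

\medskip
\noindent\emph{Step 3: Pairing with the eigenvector.}
Apply Lemma \ref{l:lln} with $j=t+1$, and also with $j=t-1$ if $t>1$. Since $\rho/n\pto\lambda$ and $\lambda$ is positive and simple, there is a constant $\delta>0$ such that, with probability tending to one,
\[
|\lambda_j(\bM)-\rho|\ge\delta n\qquad\text{for all }j\ne t.
\]
Expand $\bw$ in an orthonormal eigenbasis of $\bM$, and let $\bp$ be its component along the $t$th eigenvector. On the event above, $\|\br\|=\|\bM\bw-\rho\bw\|\ge\delta n\|\bw-\bp\|$. Hence
\[
\|\bp-\bu\|\le\|\bp-\bw\|+\|\bq\|=O_p(n^{-1/2}),
\]
and in particular $\|\bp\|^2=1+O_p(n^{-1/2})$. Since $\bM$ is symmetric and $\ip{\bp}{\bw}=\|\bp\|^2$, it follows from \eqref{e:r} that
\[
\big(\lambda_t(\bM)-\rho\big)\|\bp\|^2=\ip{\bp}{\br}=\ip{\bu}{\br}+\ip{\bp-\bu}{\br}=c+O_p(n^{-1/2}).
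\]
Together with \eqref{e:rho}, this proves \eqref{e:expansion}.\qed

\subsection{Proof of Proposition \ref{p:limit}}\label{s:limit}
Write $\ip{\bu}{\bQ\bu}=X_n+N_n$, where
\[
X_n=\frac1n\sum_{i\ne j}\phi_i\phi_j\sfG(U_i,U_j),\qquad N_n=\frac2n\sum_{i<j}\phi_i\phi_jB_{ij}.
\]
The functions $f_k=\phi\psi_k$, $k\geq1$, have mean zero, and they are orthonormal because $\phi^2=1$. Keeping only the first $m$ terms of the series for $\sfG$ turns $X_n$ into
\[
X_{n,m}=\sum_{k=1}^m\gamma_k\left[\Big(\frac1{\sqrt n}\sum_{i=1}^nf_k(U_i)\Big)^2-\frac1n\sum_{i=1}^nf_k(U_i)^2\right].
\]
By the multivariate central limit theorem and the law of large numbers, $X_{n,m}\dto\sum_{k=1}^m\gamma_k(Z_k^2-1)$. Lemma \ref{l:moment}(a) gives $\E(X_n-X_{n,m})^2\le2\sum_{k>m}\gamma_k^2$ for every $n$. Letting $m\to\infty$, we get $X_n\dto\sum_{k\geq1}\gamma_k(Z_k^2-1)$.

For the noise term we condition on the labels, as in \cite{CH,Aal}. Given $U_1,\ldots,U_n$, the variable $N_n$ is a sum of $\binom n2$ independent centered terms, each bounded by $O(1/n)$. By Lemma \ref{l:moment}(b), their total variance satisfies
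\[
\sigma_n^2=\frac2{n^2}\sum_{i\ne j}\sfS(U_i,U_j)\pto\sigma^2 .
\]
Fix $\tau\in\R$. By Taylor's formula, a term with conditional variance $v$ has conditional characteristic function $e^{-\tau^2v/2}+O(n^{-3})$ at $\tau$. All these factors have modulus at most one, so multiplying them gives
\[
\E\big[e^{\ri\tau N_n}\mid U_1,\ldots,U_n\big]=e^{-\tau^2\sigma_n^2/2}+O(n^{-1}).
\]
Since $X_n$ is a function of $U_1,\ldots,U_n$, bounded convergence yields
\[
\E e^{\ri\tau(X_n+N_n)}=e^{-\tau^2\sigma^2/2}\,\E e^{\ri\tau X_n}+o(1).
\]
The right side converges to the characteristic function of $\sum_{k\geq1}\gamma_k(Z_k^2-1)+\sigma Z_0$.\qed

\begin{thebibliography}{99}
\small

\bibitem{Aal}
B.~Aalipur.
Distributional limits for eigenvalues of graphon kernel matrices.
arXiv:2601.04584, 2026.

\bibitem{BCJ}
B.~B. Bhattacharya, A.~Chatterjee, and S.~Janson.
Fluctuations of subgraph counts in graphon based random graphs.
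\emph{Combin. Probab. Comput.}, 32:428--464, 2023.

\bibitem{CTP}
J.~Cape, M.~Tang, and C.~E. Priebe.
The Kato--Temple inequality and eigenvalue concentration with applications to graph inference.
\emph{Electron. J. Stat.}, 11:3954--3978, 2017.

\bibitem{CCH}
A.~Chakrabarty, S.~Chakraborty, and R.~S. Hazra.
Eigenvalues outside the bulk of inhomogeneous Erd\H{o}s--R\'enyi random graphs.
\emph{J. Stat. Phys.}, 181:1746--1780, 2020.

\bibitem{CH}
A.~Chatterjee and J.~Huang.
Fluctuation of the largest eigenvalue of a kernel matrix with application in graphon-based random graphs.
arXiv:2401.01866, 2024.

\bibitem{FK}
Z.~F\"uredi and J.~Koml\'os.
The eigenvalues of random symmetric matrices.
\emph{Combinatorica}, 1:233--241, 1981.

\bibitem{HPS}
J.~Hladk\'y, C.~Pelekis, and M.~\v{S}ileikis.
A limit theorem for small cliques in inhomogeneous random graphs.
\emph{J. Graph Theory}, 97:578--599, 2021.

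\bibitem{Hoe}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem{JN}
S.~Janson and K.~Nowicki.
The asymptotic distributions of generalized $U$-statistics with applications to random graphs.
\emph{Probab. Theory Related Fields}, 90:341--375, 1991.

\bibitem{Kato}
T.~Kato.
On the upper and lower bounds of eigenvalues.
\emph{J. Phys. Soc. Japan}, 4:334--339, 1949.

\bibitem{KG}
V.~Koltchinskii and E.~Gin\'e.
Random matrix approximation of spectra of integral operators.
\emph{Bernoulli}, 6:113--167, 2000.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy.
Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B}, 96:933--957, 2006.

\bibitem{Ser}
R.~J. Serfling.
\emph{Approximation Theorems of Mathematical Statistics}.
Wiley, New York, 1980.

\end{thebibliography}

\end{document}
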